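\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\corner}{\mathsf{C}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\row}{row}

\title[A short proof of the HHL formula for fixed point classes]
{A short proof of the Haglund--Haiman--Loehr formula for parabolic fixed point classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

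\begin{document}

\begin{abstract}
Cho and Oh expressed every torus fixed point class $I_{\mu,w}$ of a parabolic
flag Hilbert scheme through the characteristic function of a weighted partial
Dyck path, thereby extending the Haglund--Haiman--Loehr formula. We give a short
proof of their theorem by induction on the number of cells. Each cell contributes
one operator in the Carlsson--Mellit algebra, and this operator sends the current
fixed point class to a multiple of the next one. The overall scalar is read off
from the coefficient of $x_1^{|\mu|}$. The proof uses no expansion over standard
tableaux and evaluates no Pieri coefficient.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Main result}

The modified Macdonald polynomials $\Ht_\mu(X;q,t)$ have both a geometric and a
combinatorial description. Geometrically, they correspond to the torus fixed
points of the Hilbert scheme of points in the plane \cite{Hai01}.
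Combinatorially, they are given by the Haglund--Haiman--Loehr (HHL) formula
\cite{HHL05,HHL08}:
\begin{equation}\label{eq:HHL}
  \Ht_\mu(X;q,t)
  =\sum_{\sigma:\dg'(\alpha)\to\ZZ_{>0}} q^{\inv_\alpha(\sigma)}
  \prod_{u\in\Des_\alpha(\sigma)} q^{-a_\alpha(u)}t^{l_\alpha(u)+1}\,x^\sigma,
\end{equation}
where $\alpha$ lists the column heights of $\mu$ in any order. In the language of
Carlsson and Mellit \cite{CM18}, the sum is the characteristic function
$\chi(\pi_\alpha,\wt_\alpha)$ of a Dyck path with weighted corners.

Carlsson, Gorsky, and Mellit \cite{CGM20} generalized the geometric description.
They identified the localized equivariant $K$-theory of the parabolic flag Hilbert
schemes with the polynomial representation of the Carlsson--Mellit algebra
$\mathbb{A}_{q,t}$. The fixed points give a basis $\{I_{\mu,w}\}$ of this
representation, where $w$ is an ordered horizontal strip in $\mu$. For empty $w$
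one has $\Ht_\mu=(-1)^{|\mu|}T_\mu I_{\mu,\emptyset}$, with $T_\mu$ a monomial in
$q$ and $t$. Cho and Oh \cite{CO26} then generalized the combinatorial
description, by attaching a weighted partial Dyck path
$(\pi_{\mu,w},\wt_{\mu,w})$ to each fixed point. Our purpose is to give a
simpler proof of their theorem.

\begin{maintheorem}[Cho--Oh; Theorem~\ref{thm:main} below]
All fixed point indices $(\mu,w)$ satisfy
\[
  (-1)^{|\mu|}T_\mu\, I_{\mu,w}=\chi(\pi_{\mu,w},\wt_{\mu,w}).
\]
The case $w=\emptyset$ is the HHL formula \eqref{eq:HHL}.
\end{maintheorem}

The proof runs as follows. The indices in which $w$ meets every column of $\mu$
correspond to compositions, and all compositions arise from the empty one by the
two moves
\[
  (\beta_1,\dots,\beta_m)\longmapsto(\beta_1,\dots,\beta_m,1),
  \qquad
  (\beta_1,\dots,\beta_m)\longmapsto(\beta_2,\dots,\beta_m,\beta_1+1).
\]
The first move extends the path by a North step and the second by a weighted
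corner, so each move applies one operator to the characteristic function
(Lemma~\ref{lem:path}). Up to a scalar, the same operators carry out the same
moves on the fixed point basis (Lemma~\ref{lem:fixed}). The two sides of the
theorem are therefore proportional. To find the constant, we lower both sides to
symmetric functions and compare the coefficients of $x_1^{|\mu|}$.

We rely on three published results: the normalization \eqref{eq:norm} of
$\Ht_\mu$, the operator formula for characteristic functions
(Theorem~\ref{thm:CM}), and the action of $d_\pm$ on the fixed point basis
(Proposition~\ref{prop:CGM}). We assume neither the HHL formula nor any result of
\cite{CO26}.

\subsection{Comparison with earlier work}

The proof in \cite{CO26} expands the characteristic function in the fixed point
basis as a sum over standard Young tableaux, like the expansion of Griffin,
Mellit, Romero, Weigl, and Wen for unweighted paths \cite{GMRWW25}. It then
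factors the contribution of each tableau, constructs a tableau $\tau^*$, and shows
that all other contributions vanish. Its longest step evaluates the contribution
of $\tau^*$, by cutting the row and the column of each added cell into pieces and
telescoping products of Pieri factors.

We keep one idea from that proof: the two kinds of vanishing factor in
Lemma~\ref{lem:fixed} are those of \cite[Corollary~4.3]{CO26}. Here they are used
after every cell, so that only one basis vector is present at any stage and no
tableau expansion is needed. The evaluation step disappears as well. All we need
to know about the Pieri coefficients is that they do not depend on $w$.

The remaining ingredients also have precedents. The second move is, up to
reversing the columns, the cyclic shift in the Knop--Sahi recurrence
\cite{Kno97,Sah96}, which underlies the proof in \cite{HHL08}. Its effect on
diagrams is the cycling rule of Kim, Lee, and Oh \cite{KLO22}. Our corner
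operator is a weighted form of the commutator that Carlsson and Mellit insert at
corners \cite{CM18}. Comparing coefficients of $x_1^{|\mu|}$ is the normalization
step of \cite{HHL05}. Bechtloff Weising and Orr \cite{BWO25} likewise fix scalars
by lowering to symmetric functions, in their proof that
$(-1)^{|\mu|}T_\mu I_{\mu,w}$ is a modified partially symmetric Macdonald function
of Goodberry and Orr \cite{GO23}. Blasiak, Haiman, Morse, Pun, and Seelinger
\cite{BHMPS25} give a related formula in terms of flagged LLT polynomials.
Partially symmetric Macdonald theory plays no role below.

Section~\ref{sec:prelim} fixes notation and states the results we quote.
Section~\ref{sec:statement} describes the paths and formulates the theorem, and
Section~\ref{sec:proof} contains the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and compositions}

We draw diagrams in French notation, with the cell $(i,j)$ in column $i$ and row
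$j$. The highest cell of a column is called a \emph{top cell}. A cell $(i,j)$ of
a partition is identified with the monomial $q^{i-1}t^{j-1}$, so that $tx$ lies
directly above $x$ and $qx$ directly to its right. Let $T_\lambda$ be the product
of the cells of $\lambda$, and let $\Add(\lambda)$ be the set of cells $x$ outside
$\lambda$ for which $\lambda+x$ is a partition. Such a cell either starts a new
column, in which case it is $q^{\lambda_1}$, or lies directly above a top cell.

A \emph{composition} $\alpha=(\alpha_1,\dots,\alpha_m)$ is a possibly empty
sequence of positive integers. Its diagram is
$\dg'(\alpha)=\{(i,j):1\le i\le m,\ 1\le j\le\alpha_i\}$. The \emph{reading order}
runs through the rows from top to bottom, and through each row from left to right.
A cell $u$ \emph{attacks} a later cell $v$ if $v$ is in the same row as $u$, or
is one row lower and strictly to the left of $u$.

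The \emph{leg} of $u=(i,j)$ is $l_\alpha(u)=\alpha_i-j$. If $j>1$, we write
$u^\downarrow=(i,j-1)$, and the \emph{arm} of $u$ is
\[
  a_\alpha(u)=\#\{i'>i: j\le\alpha_{i'}\le\alpha_i\}
  +\#\{i'<i: j-1\le\alpha_{i'}<\alpha_i\}.
\]
The cells strictly between $u$ and $u^\downarrow$ in reading order are the cells
$(i',j)$ with $i'>i$ and the cells $(i',j-1)$ with $i'<i$. These are exactly the
cells that $u$ attacks. Comparing their legs with that of $u$ gives the
description of the arm that is also used in \cite{CO26}:
\begin{equation}\label{eq:arm}
  a_\alpha(u)=\#\{v \text{ strictly between $u$ and $u^\downarrow$}:
  l_\alpha(v)\le l_\alpha(u)\}.
\end{equation}

For a filling $\sigma:\dg'(\alpha)\to\ZZ_{>0}$, put
$x^\sigma=\prod_u x_{\sigma(u)}$. Let $\inv_\alpha(\sigma)$ count the pairs
$(u,v)$ such that $u$ attacks $v$ and $\sigma(u)>\sigma(v)$, and let
$\Des_\alpha(\sigma)=\{u:\sigma(u)>\sigma(u^\downarrow)\}$.

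\subsection{Symmetric functions}

Let $\KK=\mathbb{Q}(q,t)$, and let $\Lambda$ be the ring of symmetric functions
over $\KK$ in $X=x_1+x_2+\cdots$. Square brackets denote plethystic substitution,
and $\Exp[X]=\sum_{r\ge0}h_r[X]$. The modified Macdonald polynomial is
$\Ht_\mu=t^{n(\mu)}J_\mu[X/(1-t^{-1});q,t^{-1}]$, where $J_\mu$ is Macdonald's
integral form and $n(\mu)=\sum_i(i-1)\mu_i$. It has the standard normalization
$\Ht_\mu[1]=1$, that is,
\begin{equation}\label{eq:norm}
  \text{the coefficient of $x_1^{|\mu|}$ in $\Ht_\mu$ is $1$.}
\end{equation}
This restates the specialization $J_\mu[1/(1-t);q,t]=t^{n(\mu)}$ from
\cite[Chapter~VI, (6.17)]{Mac95}.

\subsection{Characteristic functions and the Carlsson--Mellit algebra}

Set $V_k=\Lambda[y_1,\dots,y_k]$. We need only two generators of
$\mathbb{A}_{q,t}$, namely $d_+:V_k\to V_{k+1}$ and $d_-:V_k\to V_{k-1}$. They act
by
\[
  d_+F=T_1\cdots T_k\bigl(F[X+(q-1)y_{k+1}]\bigr),\qquad
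  d_-F=-F[X-(q-1)y_k]\Exp[-y_k^{-1}X]\,\Big|_{y_k^{-1}}.
\]
Here the bar extracts a coefficient, and
$T_iF=\bigl((q-1)y_iF+(y_{i+1}-qy_i)s_iF\bigr)/(y_{i+1}-y_i)$, where $s_i$
exchanges $y_i$ and $y_{i+1}$.

A \emph{partial Dyck path} $\pi$ starts at the origin, takes North steps $N$ and
East steps $E$, and stays weakly above the diagonal. It is a \emph{Dyck path} if
it ends on the diagonal. Let $d_\pi(1)$ be the result of starting from $1\in V_0$
and following $\pi$, applying $d_+$ at each $N$ and $d_-$ at each $E$. We label a
unit square by its upper right vertex.

\begin{thm}[{\cite[Theorem~4.4]{CM18}}]\label{thm:CM}
If $\pi$ is a Dyck path ending at $(n,n)$, then
\[
  d_\pi(1)=\sum_{\sigma\in\ZZ_{>0}^n}q^{\inv_\pi(\sigma)}x^\sigma,
\]
where $\inv_\pi(\sigma)$ counts the squares $(i,j)$ below $\pi$ with $i<j$ and
$\sigma_i>\sigma_j$.
\end{thm}

The direction in which the path is read does not matter here, since the sum is
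invariant under reversal of the path \cite[Section~3.1]{CM18}.

The square $(i,j)$ is a \emph{corner} of $\pi$ if the $i$th East step is
immediately followed by the $j$th North step. Let $\corner(\pi)$ be the set of
corners. For $S\subseteq\corner(\pi)$, let $\pi^S$ be obtained by changing $EN$
to $NE$ at the corners in $S$. Given weights $\wt:\corner(\pi)\to\KK$, the
\emph{weighted characteristic function} is defined in \cite{CO26} as
\begin{equation}\label{eq:chi}
  \chi(\pi,\wt)=\sum_{S\subseteq\corner(\pi)}\
  \prod_{s\in S}\frac{\wt(s)-1}{q-1}
  \prod_{s\in\corner(\pi)\setminus S}\frac{q-\wt(s)}{q-1}\ d_{\pi^S}(1).
\end{equation}
Distinct corners use disjoint pairs of steps, so this sum factors. Thus
$\chi(\pi,\wt)$ is computed in the same way as $d_\pi(1)$, except that at a corner
of weight $c$ we replace $d_+d_-$ by the \emph{corner operator}
\begin{equation}\label{eq:R}
  R(c)=\frac{(q-c)\,d_+d_-+(c-1)\,d_-d_+}{q-1}.
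\end{equation}

For a Dyck path, substitute Theorem~\ref{thm:CM} into \eqref{eq:chi}. A corner
$(i,j)$ of weight $c$ multiplies the term of $\sigma$ by
$\frac{(q-c)+(c-1)q}{q-1}=c$ if $\sigma_i>\sigma_j$, and by
$\frac{(q-c)+(c-1)}{q-1}=1$ otherwise. Hence
\begin{equation}\label{eq:words}
  \chi(\pi,\wt)=\sum_{\sigma\in\ZZ_{>0}^n}q^{\inv_\pi(\sigma)}
  \prod_{\substack{(i,j)\in\corner(\pi)\\ \sigma_i>\sigma_j}}\wt(i,j)\ x^\sigma .
\end{equation}

\subsection{The fixed point basis}\label{sec:basis}

A \emph{fixed point index}, or simply an \emph{index}, is a pair $(\lambda,w)$ in
which $\lambda$ is a partition and $w=(w_1,\dots,w_k)$ is a sequence of cells in
distinct columns of $\lambda$, such that $\lambda-w_1-\dots-w_i$ is a partition
for every $i$. Equivalently, the $w_i$ are distinct top cells, and whenever
$qw_i\in\lambda$, the cell $qw_i$ occurs in $w$ before $w_i$. The indices with $k$
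cells label the torus fixed points of the parabolic flag Hilbert schemes
$\operatorname{PFH}_{n,n-k}$. Under the isomorphism of \cite{CGM20}, their classes
$I_{\lambda,w}$ form a basis of $V_k$.

\begin{proposition}[{\cite[Lemma~4.2 and Example~4.3]{CGM20}}]\label{prop:CGM}
Let $d_{\lambda,x}\in\KK$ be the Pieri coefficients, defined by
$e_1\Ht_\lambda=\sum_x d_{\lambda,x}\Ht_{\lambda+x}$. For an index $(\lambda,w)$
with $k$ cells,
\begin{align}
  d_+I_{\lambda,w}&=-\sum_{x\in\Add(\lambda)}x\,d_{\lambda,x}
     \prod_{i=1}^k\frac{q(x-tw_i)}{x-qtw_i}\ I_{\lambda+x,(x,w)},\label{eq:plus}\\
  d_-I_{\lambda,w}&=I_{\lambda,(w_1,\dots,w_{k-1})}\qquad(k\ge1),\label{eq:minus}\\
  I_{\lambda,\emptyset}&=(-1)^{|\lambda|}T_\lambda^{-1}\Ht_\lambda.\label{eq:zero}
\end{align}
\end{proposition}

No denominator in \eqref{eq:plus} vanishes, because the left neighbor of an
addable cell belongs to $\lambda$, whereas $tw_i$ does not. The terms with
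$x=tw_i$ have coefficient zero and are omitted. For every other addable $x$, the
pair $(\lambda+x,(x,w))$ is an index.

\section{The Haglund--Haiman--Loehr formula for
\texorpdfstring{$I_{\mu,w}$}{I(mu,w)}}\label{sec:statement}

\subsection{The weighted path of a composition}\label{sec:path}

Let $\alpha$ be a composition with $m$ parts, and let $u_1,\dots,u_n$ be its cells
in reading order. The Dyck path $\pi_\alpha$ is defined by requiring that, for
$i<j$, the square $(i,j)$ lies below it exactly when $u_i$ attacks $u_j$.

We can write this path down step by step. The number of East steps before its
$j$th North step is the number of cells $u$ before $u_j$ that do not attack
$u_j$. These are the cells for which $u^\downarrow$ exists and comes no later than
$u_j$, so they are as many as the non-top cells among $u_1,\dots,u_j$. Therefore
\begin{equation}\label{eq:steps}
  \pi_\alpha=P_1P_2\cdots P_n\,E^m,\qquad
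  P_j=\begin{cases}N&\text{if $u_j$ is a top cell,}\\ EN&\text{otherwise.}\end{cases}
\end{equation}
The map $u\mapsto u^\downarrow$ preserves the reading order and is defined on an
initial segment of it, so the $i$th non-top cell is $u_i^\downarrow$. The corners
of $\pi_\alpha$ are thus the squares $(i,j)$ with $u_j=u_i^\downarrow$. They
receive the weights
\[
  \wt_\alpha(i,j)=q^{-a_\alpha(u_i)}t^{l_\alpha(u_i)+1}.
\]
By \eqref{eq:words}, $\chi(\pi_\alpha,\wt_\alpha)$ is the right side of
\eqref{eq:HHL}.

\subsection{Statement of the main theorem}

Call an index $(\mu,w)$ \emph{maximal} if $w$ contains all $m=\mu_1$ top cells. In
this case put
\[
  \alpha(\mu,w)=\bigl(\row(w_m),\dots,\row(w_1)\bigr),
\]
a rearrangement of the column heights of $\mu$. The only constraint on a maximal
$w$ is that the top cells in each row are listed from right to left. Hence
$(\mu,w)\mapsto\alpha(\mu,w)$ is a bijection from maximal indices to compositions.

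Now let $(\mu,w)$ be any index, with $k$ cells. Choose a maximal index
$(\mu,\bar w)$ such that $\bar w$ begins with $w$; for instance, append the unused
top cells from right to left. Set $\alpha=\alpha(\mu,\bar w)$. Following
\cite{CO26}, let $\pi_{\mu,w}$ be $\pi_\alpha$ without its last $k$ East steps,
and let $\wt_{\mu,w}=\wt_\alpha$.

\begin{thm}\label{thm:main}
For every index $(\mu,w)$ and every choice of $\bar w$,
\[
  \chi(\pi_{\mu,w},\wt_{\mu,w})=(-1)^{|\mu|}T_\mu\,I_{\mu,w}.
\]
In particular, \eqref{eq:HHL} holds for every rearrangement $\alpha$ of the column
heights of $\mu$.
\end{thm}

\section{Main proof}\label{sec:proof}

\subsection{Adding one cell}

If $(\mu,w)$ is the maximal index corresponding to a composition $\alpha$, we
abbreviate
\[
  I_\alpha=I_{\mu,w},\qquad \chi_\alpha=\chi(\pi_{\mu,w},\wt_{\mu,w}).
\]
For a composition $\beta=(\beta_1,\dots,\beta_m)$, put
$\beta^+=(\beta_1,\dots,\beta_m,1)$. If $m\ge1$, also put
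\[
  \beta^\circ=(\beta_2,\dots,\beta_m,\beta_1+1),\qquad
  a_\beta=\#\{i\ge2:\beta_i\le\beta_1\},\qquad
  c_\beta=q^{-a_\beta}t^{\beta_1}.
\]

\begin{lem}\label{lem:path}
We have $\chi_{\beta^+}=d_+\chi_\beta$ and, if $m\ge1$,
$\chi_{\beta^\circ}=R(c_\beta)\chi_\beta$.
\end{lem}

\begin{proof}
By \eqref{eq:R} and \eqref{eq:steps}, $\chi_\alpha$ is obtained from $1$ by
applying one operator for each cell of $\alpha$, in reading order: $d_+$ for a top
cell, and $R(q^{-a_\alpha(u)}t^{l_\alpha(u)+1})$ for a cell $u^\downarrow$. The
leg of a cell counts the earlier cells in its column. So, by \eqref{eq:arm}, the
operator of a cell depends only on the cells read up to that point, on their
order, and on which of them share a column.

Let $\alpha$ be $\beta^+$ or $\beta^\circ$. Delete its last cell $v$, which is the
bottom cell of the last column. If $\alpha=\beta^+$, what remains is
$\dg'(\beta)$. If $\alpha=\beta^\circ$, we obtain $\dg'(\beta)$ by moving the rest
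of the last column to the far left and one row down. This takes the end of each
row to the beginning of the next, so it preserves the reading order. In both
cases, $\chi_\alpha$ is the operator of $v$ applied to $\chi_\beta$.

If $\alpha=\beta^+$, then $v$ is a top cell and its operator is $d_+$. If
$\alpha=\beta^\circ$, the cell $u$ above $v$ has leg $\beta_1-1$. The cells
between $u$ and $v$ are the bottom cells of the other columns, with legs
$\beta_2-1,\dots,\beta_m-1$. Hence $a_\alpha(u)=a_\beta$ by \eqref{eq:arm}, and
the operator of $v$ is $R(c_\beta)$.
\end{proof}

\begin{lem}\label{lem:fixed}
We have $d_+I_\beta\in\KK\,I_{\beta^+}$ and, if $m\ge1$,
$R(c_\beta)I_\beta\in\KK\,I_{\beta^\circ}$.
\end{lem}

\begin{proof}
Let $(\lambda,w)$ be the maximal index of $\beta$. Every addable cell of $\lambda$
is one of $q^m,tw_1,\dots,tw_m$. In \eqref{eq:plus} the terms $x=tw_i$ vanish, so
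$d_+I_\beta$ is a multiple of $I_{\lambda+q^m,(q^m,w)}=I_{\beta^+}$.

Now let $m\ge1$, and write $w=(w',z)$ with $z=w_m$. The cell $z$ is in row
$\beta_1$. Being last in $w$, it is the leftmost top cell of that row. Hence $tz$
is addable, and the columns to the right of $z$ are exactly the $a_\beta$ other
columns of height at most $\beta_1$. Thus $z=q^{m-1-a_\beta}t^{\beta_1-1}$, that
is,
\begin{equation}\label{eq:key}
  qtz=c_\beta\,q^m.
\end{equation}

By \eqref{eq:minus}, $d_-I_\beta=I_{\lambda,w'}$. When we apply \eqref{eq:plus} to
this class, only $x=q^m$ and $x=tz$ can contribute; call their coefficients $p_x$.
When we apply \eqref{eq:plus} to $I_{\lambda,w}$ instead, each coefficient gains
one more factor, the one for $w_m=z$, and $d_-$ then removes $z$ from the index.
Summing over $x\in\{q^m,tz\}$, we therefore have
\[
  d_+d_-I_\beta=\sum_x p_x\,I_{\lambda+x,(x,w')},\qquad
  d_-d_+I_\beta=\sum_x p_x\,\frac{q(x-tz)}{x-qtz}\,I_{\lambda+x,(x,w')}.
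\]
Since $(q-c)(x-qtz)+(c-1)q(x-tz)=(q-1)(cx-qtz)$, it follows that
\[
  R(c)I_\beta=\sum_x p_x\,\frac{cx-qtz}{x-qtz}\,I_{\lambda+x,(x,w')}.
\]
For $c=c_\beta$, the term $x=q^m$ vanishes by \eqref{eq:key}. What is left is a
multiple of $I_{\lambda+tz,(tz,w')}=I_{\beta^\circ}$.
\end{proof}

\subsection{Proof of the main theorem}

For the empty composition, $\chi_\emptyset=1=I_\emptyset$. Any other composition
is of the form $\beta^+$ or $\beta^\circ$, according to whether or not its last
part is $1$, and $\beta$ has one cell fewer. By Lemmas~\ref{lem:path}
and~\ref{lem:fixed} and induction on the number of cells, every composition
$\alpha$ satisfies
\[
  \chi_\alpha=\kappa_\alpha I_\alpha\qquad\text{for some }\kappa_\alpha\in\KK.
\]

Let $(\mu,w)$ be an index with $k$ cells, and put $\alpha=\alpha(\mu,\bar w)$,
$m=\mu_1$ and $n=|\mu|$. East steps at the end of a path create no corners, so
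\eqref{eq:minus} gives
\begin{equation}\label{eq:final}
  \chi(\pi_{\mu,w},\wt_{\mu,w})=d_-^{\,m-k}\chi_\alpha=\kappa_\alpha I_{\mu,w}.
\end{equation}
Applying $d_-^{\,k}$ and using \eqref{eq:zero}, we get
\begin{equation}\label{eq:lowered}
  \chi(\pi_\alpha,\wt_\alpha)=\kappa_\alpha(-1)^nT_\mu^{-1}\Ht_\mu .
\end{equation}
The coefficient of $x_1^n$ on the left is $1$, because it comes from the single
word $\sigma=(1,\dots,1)$ in \eqref{eq:words}. By \eqref{eq:norm}, it follows that
$\kappa_\alpha=(-1)^nT_\mu$. Now \eqref{eq:final} is the asserted formula, and
\eqref{eq:lowered} is \eqref{eq:HHL}. Every rearrangement $\alpha$ of the column
heights occurs here, since any maximal index extends $w=\emptyset$. \qed

\begin{example}
Take $\mu=(2,1)$, $w=(t)$ and $\bar w=(t,q)$. Then $\alpha=(1,2)=\beta^\circ$ with
$\beta=(1,1)$ and $c_\beta=q^{-1}t$. We have $\chi_\beta=d_+^2(1)=1\in V_2$, and
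on this element $d_+d_-(1)=e_1+q(q-1)y_1$ and $d_-d_+(1)=e_1$. Hence
$\chi_\alpha=R(q^{-1}t)\chi_\beta=e_1+(q^2-t)y_1$, and
\[
  -qt\,I_{(2,1),(t)}=d_-\chi_\alpha=h_2+qe_2+(q^2-t)e_1y_1 .
\]
This agrees with the example in \cite[Section~3]{BWO25}, where the roles of $q$
and $t$ are exchanged.
\end{example}

\end{document}
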